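\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\usepackage[centering,vscale=0.75,hscale=0.72]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\fC}{\mathfrak C}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\ff}{\mathfrak f}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\bP}{\mathbf P}
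\newcommand{\Mgn}{\overline{\mathcal M}_{g,n}}
\newcommand{\kc}{k^\circ}
\newcommand{\tk}{\tilde k}
\newcommand{\an}{^{\mathrm{an}}}
\newcommand{\alg}{^{\mathrm{alg}}}
\newcommand{\st}{^{\mathrm{st}}}
\newcommand{\olog}{\omega^{\log}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

\begin{document}
\title[Non-archimedean Gromov compactness]{Non-archimedean Gromov compactness by reduction to projective targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tony Yue Yu proved that the stable maps of bounded degree into a Berkovich space with a K\"ahler structure form a compact analytic stack, and that this stack is proper if the target is proper and the residue characteristic is zero. We give a shorter proof, which also removes the condition on the characteristic. First, we show that locally on the base, a family of curves in the target factors through a projective scheme over a formal model of the base. Next, we write down charts for the moduli stack as generic fibers of formal schemes. Finally, we check that the charts cover by looking at one curve at a time. The argument needs neither formal stacks nor stable formal models of families.
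\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Curves in a space can be counted only when their moduli space is compact. For symplectic manifolds, compactness is provided by Gromov's theorem \cite{Gromov}. For projective schemes, it is provided by Kontsevich's theorem that stable maps of given genus and degree form a proper stack \cite{Kontsevich,FP,AO}. The counterpart for Berkovich spaces is due to Yu \cite{Yu}. There the target need not be algebraic, and the special fiber of its formal model need not carry an ample line bundle.

The purpose of this paper is to give a simpler proof of Yu's theorem. Let $k$ be a complete discretely valued field, let $g,n\ge0$ be integers, and let $A>0$ be a real number. The terms in the following statement are recalled in Section \ref{sec:settings}.

\begin{thm}[Non-archimedean Gromov compactness]\label{thm:main}
Let $X$ be a $k$-analytic space with an SNC formal model $\fX$ and a K\"ahler structure $\widehat L$ with respect to $\fX$. Let $\Mgn(X,A)$ be the stack of $n$-pointed genus $g$ stable maps into $X$ of degree at most $A$.
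\begin{enumerate}[(i)]
\item $\Mgn(X,A)$ is a compact $k$-analytic stack with finite diagonal.
\item If $X$ is proper, then $\Mgn(X,A)$ is proper.
\end{enumerate}
\end{thm}

In \cite{Yu}, part (ii) is proved in residue characteristic zero. Here the characteristic is arbitrary.

The proof rests on three observations.

\smallskip
\emph{The image of a family of curves is projective} (Proposition \ref{prop:alg}). The image of a family over $T$ in $X\times T$ has a formal model of relative dimension at most one, and such a model is projective locally on the base. So a question about one or two given families is a question about a projective target. In particular, the diagonal of the moduli stack is finite.

\smallskip
\emph{Charts can be tested on points} (Proposition \ref{prop:chart}). Maps into $\fX$ from nodal curves embedded in projective spaces form a formal scheme $\fH$. By the first observation, the generic fibers of its quasi-compact open subsets give quasi-smooth charts. As the diagonal is finite, a compact chart is a covering as soon as it is surjective on points.

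\smallskip
\emph{A suitable embedding gives an interior point} (Proposition \ref{prop:closure}). If $\fX$ is proper, every curve in the special fiber has a projective embedding for which the corresponding point of $\fH$ has proper closure. The analytic points above it are then interior points of a chart.

\smallskip
Let us compare this with the original proof. That proof verifies Artin's axioms for stable maps into an arbitrary scheme \cite[\S7]{Yu} and obtains a formal moduli stack. It identifies the generic fiber of this stack with the analytic moduli stack, by constructing stable formal models of families with de Jong's method and then extending isomorphisms to these models \cite[\S8]{Yu}. It proves that the special fiber of the formal stack is proper \cite[\S9]{Yu}, and that properness passes to generic fibers of formal stacks with unramified diagonal \cite[\S6]{Yu}. The last step is the source of the condition on the characteristic. We replace the first step by the classical existence of spaces of morphisms, and we keep only the boundedness part of the third. The second and fourth steps are no longer needed. No result of \cite{Yu} is assumed, and we do not reprove its auxiliary theorems, which have other uses.

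\medskip
\paragraph{\textbf{Outline of the paper}}
Section \ref{sec:settings} contains the definitions, and Section \ref{sec:tools} states the general theorems that we quote. In Section \ref{sec:alg} we algebraize families and treat the diagonal. In Section \ref{sec:frames} we construct $\fH$ and study its special fiber. Section \ref{sec:charts} produces the charts, and Section \ref{sec:proof} concludes.

\medskip
\paragraph{\textbf{Related works}}
The closest work is \cite{Yu}, which contains the only earlier proof known to us. Besides the statement and the definitions, we take three ideas from it. Yu algebraizes the source curves by formal GAGA; we do the same for their image. He proves boundedness by cutting a curve along the components of the special fiber; Proposition \ref{prop:bounded} is an abridged form of that argument. He obtains the double covering required for properness from Chow's lemma, Temkin's theory and the openness of smooth maps; we use the same three tools.

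Rigidifying a stable map by a projective embedding is standard \cite{FP,AO}. The use of stable maps to extend a curve over a projective base, as in Proposition \ref{prop:closure}, goes back to Abramovich and Vistoli \cite{AV}. Temkin's description of the interior is also used by Keel, White and Yu \cite[\S6]{KWY} in their work on analytic disks. Derived enhancements of analytic spaces of morphisms are constructed in \cite{PY}.

\section{Basic settings}\label{sec:settings}

We write $\kc$ for the ring of integers of $k$, $\varpi$ for a uniformizer and $\tk$ for the residue field. Analytic spaces and affinoids are strictly $k$-analytic \cite{Berk93}. Formal schemes over $\kc$ are $\varpi$-adic and locally of finite type; they are \emph{admissible} if they are flat and quasi-compact. The subscripts $s$ and $\eta$ denote special and generic fibers, and a hat over a scheme denotes $\varpi$-adic completion.

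\subsection*{K\"ahler structures}
The model $\fX$ is admissible. Let $D_i$ be the irreducible components of $\fX_s$ with their reduced structure, and let $m_i$ be their multiplicities. A K\"ahler structure \cite[\S3]{Yu} is given by strictly convex simple functions $\varphi_i$ on the stars of the vertices of the dual complex, with linear differences $\varphi_i-\varphi_j$. These differences are the transition functions of a virtual line bundle $L$. Consider the numerical classes
\[c_i=\sum_j m_j\varphi_i(j)\,[D_j]|_{D_i}\in N^1(D_i)_{\mathbb R}.\]
By the definitions of strict convexity and of linearity, they satisfy:
\begin{enumerate}[(K1)]
\item $c_i$ is a positive real combination of classes of ample line bundles;
\item $c_i$ and $c_j$ have the same degree on every proper curve in $D_i\cap D_j$.
\end{enumerate}
The proof uses nothing else about $\fX$ and $\widehat L$. By (K1), each $D_i$ is quasi-projective. It follows that $\fX$ is separated, since the image of its diagonal is the union of the diagonals of the $D_i$.

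\subsection*{Stable maps and their degree}

\begin{defin}
In the category of schemes or of analytic spaces, a \emph{prestable map} into $Z$ over $T$ consists of a proper flat morphism $C\to T$ whose geometric fibers are connected nodal curves of arithmetic genus $g$, disjoint sections $s_1,\dots,s_n$ in the smooth locus, and a morphism $f\colon C\to Z$. It is \emph{stable} if $\olog=\omega_{C/T}(\sum s_i)$ has positive degree on every component of a geometric fiber that is contracted by $f$.
\end{defin}

This is the usual condition on special points. We omit the sections from the notation.

Let $C$ be a proper curve, possibly non-reduced, over an extension of $\tk$, and let $f\colon C\to\fX_s$ be a morphism. Write $[C]=\sum m_E[E]$ for its cycle, choose $i(E)$ with $f(E)\subset D_{i(E)}$, and put
\[\deg f=\sum_E m_E\deg\big(f|_E^*\,c_{i(E)}\big).\]
This depends neither on the indices $i(E)$ nor on the representatives of the $c_i$. For curves over finite extensions of $\tk$ this is (K2), and the general case follows by spreading out $f|_E$ and specializing to a closed point.

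\begin{lem}\label{lem:open}
For a prestable map into $\fX_s$ over a locally noetherian $\tk$-scheme $S$, the degree of the fibers is locally constant, and the stable locus is open.
\end{lem}
\begin{proof}
A function on $S$ that is invariant under specialization is locally constant. So for the first claim we may take $S$ to be a trait, with closed point $0$. Each reduced irreducible component $C_v$ of $C$ is flat over $S$ and maps into some $D_i$. Hence $c_i$ has the same degree on the two fibers of $C_v$. Now sum over $v$, using $[C_0]=\sum_v[C_{v,0}]$.

The fiber over $s\in S$ is stable if and only if $\olog$ is ample on all fibers of the proper morphism $C\to\fX_s\times S$ that lie above $s$. The fibers of this morphism on which $\olog$ is not ample form a closed subset of $C$ \cite[III, 4.7.1]{EGA}, whose image in $S$ is closed.
\end{proof}

Now let $f\colon C\to X$ be a prestable map over a complete extension $K$ of $k$. Choose a flat formal model $\fC$ of $C$ over $K^\circ$ such that $f$ extends to $\ff\colon\fC\to\fX$, and put $\deg f=\deg\ff_s$. Any two models are dominated by a third, and a morphism of models $\fC'\to\fC$ pushes $[\fC'_s]$ forward to $[\fC_s]$. So $\deg f$ is independent of the model, and it is invariant under extension of $K$.

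\begin{rem}
This is the degree used in \cite{Yu}. Indeed, let $\fC$ be an SNC model with components $E_v$ of multiplicities $m_v$, and let $\psi_v$ be the pullback of $\varphi_{i(E_v)}$ to the star of $v$. Simple functions are pulled back by pulling back the associated vertical divisors. Since $\sum_w m_wE_w\cdot E_v=0$, the degree of $c_{i(E_v)}$ on $E_v$ is $\sum_w m_w(\psi_v(w)-\psi_v(v))$, summed over the neighbors $w$ of $v$. With $\psi_{vw}=\psi_v-\psi_w$, we get
\[\deg\ff_s=\sum_{\text{edges }vw}m_vm_w\big(\psi_{vw}(w)-\psi_{vw}(v)\big),\]
which is the formula defining $\deg\ff^*L$ in \cite[\S5]{Yu}. Both degrees are additive over the components of the normalization of a nodal curve.
\end{rem}

\subsection*{Analytic stacks}
We use the quasi-\'etale topology \cite[\S3]{Berk94} and the definitions of \cite[\S6]{Yu}. A \emph{covering} of a stack is an effective epimorphism onto it.

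\begin{defin}
A stack is \emph{$k$-analytic} if its diagonal is representable and it has a quasi-smooth covering by an analytic space. It is \emph{compact} if this space can be chosen compact. It is \emph{proper} if its diagonal is proper and it has two finite quasi-smooth coverings by affinoids $\{U_j\}$, $\{U'_j\}$ with $U_j\subset\Int(U'_j/k)$.
\end{defin}

Let $\cM$ be the fibered category of analytic stable maps into $X$. Let $\cM_A=\Mgn(X,A)$ be the full subcategory of families whose fibers have degree at most $A$. Fiber products over $\cM_A$ are the same as over $\cM$.

\section{Tools from algebraic and analytic geometry}\label{sec:tools}

We use freely Raynaud's theory of formal models, including flattening \cite{BL}, formal GAGA \cite[III, \S5]{EGA}, and GAGA for projective schemes over an affinoid algebra \cite[Example 3.2.6]{Conrad}. The other main inputs are the following.

\begin{thm}[Projective targets {\cite{Kontsevich}, \cite[\S2]{AO}}]\label{thm:proj}
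Let $Y$ be a projective scheme over a noetherian ring $R$. Stable maps into $Y$ with given genus, number of marked points and degree form a proper algebraic stack over $R$ with finite diagonal.
\end{thm}

By Chow's lemma \cite{Olsson}, this stack receives a proper surjection from a projective $R$-scheme $P$. We call the resulting stable map $C_P\to Y$ over $P$ a \emph{complete family}. Every stable map of the given type over an algebraically closed field $\kappa$ is its fiber at a point of $P(\kappa)$. The curve $C_P$ is projective over $P$, since $\olog\otimes f^*\cO_Y(3)$ is relatively ample.

\begin{thm}[Spaces of morphisms {\cite[\S6]{Artin}, \cite[Tag 0D1C]{Stacks}}]\label{thm:mor}
Let $B$ be a noetherian scheme, $C\to B$ flat and projective, and $Z\to B$ separated of finite type. Then $\Mor_B(C,Z)$ is a separated algebraic space locally of finite type over $B$. If $Z$ is projective over $B$, it is a disjoint union of quasi-projective $B$-schemes \cite{FGA}.
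\end{thm}

\begin{thm}[Berkovich spaces]\label{thm:berk}\leavevmode
\begin{enumerate}[(i)]
\item \cite[\S4.2]{Conrad} Morphisms, coherent sheaves, and proper spaces equipped with a relatively ample line bundle descend along quasi-\'etale surjections of compact spaces. Flatness, quasi-smoothness and properness can be checked after such a base change.
\item \cite[Theorem 9.1.3]{Ducros} A quasi-smooth surjection from a compact space onto an affinoid $T$ acquires a section after a quasi-\'etale surjective base change $T'\to T$ with $T'$ affinoid.
\item \cite[\S6.2]{Ducros} A quasi-smooth morphism without boundary is open.
\item \cite[\S4]{Temkin} A morphism of admissible formal schemes is proper if and only if its generic fiber is proper. If $\fV$ is separated and quasi-compact, a point of $\fV_\eta$ lies in $\Int(\fV_\eta/k)$ if and only if the closure of its reduction in $\fV_s$ is proper over $\tk$.
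\end{enumerate}
\end{thm}

For the last formulation, see also \cite[Appendix A]{Vilsmeier}. Flatness of $\fV$ plays no role there, as one can divide by the $\varpi$-torsion.

Part (i) shows that $\cM$ and $\cM_A$ are stacks. Indeed, for a stable map over $T$, the morphism $C\to X\times T$ is proper, and the canonically defined line bundle $\olog$ is relatively ample for it.

\section{Algebraization of families of analytic maps}\label{sec:alg}

\begin{prop}\label{prop:alg}
Let $f_a\colon C_a\to X$ be finitely many prestable maps over an affinoid $T$. After replacing $T$ by an affinoid that is quasi-\'etale and surjective over it, there exist
\begin{enumerate}[(i)]
\item an admissible formal model $\Spf R$ of $T$,
\item a projective $R$-scheme $Y$ and a closed immersion $\widehat Y\hookrightarrow\fX\times\Spf R$ over $R$,
\item prestable maps $C_a\alg\to Y$ over $R[1/\varpi]$, with projective source,
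\end{enumerate}
such that $f_a$ is the analytification of $C_a\alg\to Y$ followed by $\widehat Y_\eta\to X$.
\end{prop}
\begin{proof}
Choose admissible models $\fC_a\to\fT$ of $C_a\to T$ such that $f_a$ extends to $\fC_a\to\fX$. By flattening, we may assume that $\fC_a$ is flat over $\fT$. It is proper over $\fT$ by Theorem \ref{thm:berk}(iv). Its fibers have dimension one, because each closed point of $\fT_s$ lifts to a rigid point of $T$, over which $\fC_a$ is a flat model of a curve.

The morphism $F\colon\coprod\fC_a\to\fX\times\fT$ is proper, since $\fX$ is separated. So the kernel of $\cO\to F_*\cO$ is coherent \cite[III, 3.4.2]{EGA}. It defines a closed formal subscheme $\fY\subset\fX\times\fT$, onto which $\coprod\fC_a$ surjects. Therefore $\fZ=\fY\sqcup\coprod\fC_a$ is proper over $\fT$, with fibers of dimension at most one.

Any such $\fZ$ is projective \'etale locally on $\fT$, by the following classical argument. The fibers of $\fZ_s\to\fT_s$ are projective. An ample line bundle on a fiber extends over the henselization of the base \cite[IV, 21.9.12]{EGA}, hence to a relatively ample line bundle over an \'etale neighborhood. \'Etale coverings of $\fT_s$ lift to $\fT$ and give quasi-\'etale coverings of $T$. So we may assume that $\fT=\Spf R$ and that $\fZ_s$ has an ample line bundle. This bundle lifts to $\fZ$, because $H^2$ vanishes for coherent sheaves on $\fZ_s$.

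By \cite[III, 5.4.5 and 5.4.1]{EGA}, the formal schemes $\fY$ and $\fC_a$ are completions of projective $R$-schemes, and the morphisms $\fC_a\to\fY$ are algebraic. Now invert $\varpi$. By GAGA over $T$, the marked sections are algebraic and the resulting maps are prestable.
\end{proof}

Since $\widehat Y_\eta\to X\times T$ is a closed immersion, a fiber of $f_a$ is stable if and only if the corresponding fiber of $C_a\alg\to Y$ is stable.

\begin{cor}\label{cor:open}
The stable locus of a prestable map into $X$ over a compact analytic space $V$ is open.
\end{cor}
\begin{proof}
Choose a surjection $T\to V$ from an affinoid over which Proposition \ref{prop:alg} applies. The unstable locus in $T$ is Zariski closed, hence compact. Its image is the unstable locus in $V$.
\end{proof}

\begin{cor}\label{cor:diag}
The diagonal of $\cM$ is representable and finite.
\end{cor}
\begin{proof}
Let $I$ be the sheaf of isomorphisms between two stable maps over a space $T$. We must show that $I$ is represented by a finite $T$-space. Coherent algebras glue and descend, so we may assume that $T$ is affinoid and that Proposition \ref{prop:alg} applies to the two maps together. Over an affinoid $S\to T$, an isomorphism of maps into $X$ is the same as an isomorphism of maps into $\widehat Y_\eta$. By GAGA, this is the same as an isomorphism of algebraic stable maps into $Y$ over $\Spec\cO(S)$. By Theorem \ref{thm:proj}, these isomorphisms are classified by a finite $R[1/\varpi]$-scheme. Its analytification represents $I$.
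\end{proof}

\section{The formal scheme of framed maps}\label{sec:frames}

\begin{defin}
A \emph{frame} of a prestable curve $C$ over a scheme $S$ is a closed $S$-immersion $\iota\colon C\hookrightarrow\bP^N_S$ such that $H^1(C_s,\iota^*\cO(1))=0$ for all $s\in S$. The integer $N$ is arbitrary and locally constant on $S$. A \emph{framed map} is a prestable map, not necessarily stable, with a frame of its source.
\end{defin}

If $C$ is projective over $S$, its frames form an open subscheme $\Fr(C/S)$ of $\coprod_N\Mor_S(C,\bP^N_S)$. It is smooth over $S$, because the Euler sequence gives $H^1(C_s,\iota^*T_{\bP^N})=0$.

Framed $n$-pointed prestable curves of genus $g$ are classified by a disjoint union $B$ of quasi-projective $\kc$-schemes. Namely, $B$ is open in the $n$-fold fiber power of the universal family over $\coprod_N\mathrm{Hilb}(\bP^N_{\kc})$. Let $C_B\to B$ be the universal curve. For a separated scheme $Z$ of finite type over a noetherian $\kc$-algebra $R$, framed maps into $Z$ are classified by
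\[H(Z)=\Mor_{B_R}\big(C_B\otimes R,\ Z\times_R B_R\big).\]
Put $X_m=\fX\otimes\kc/\varpi^{m+1}$, a scheme over $\kc/\varpi^{m+1}$.

\begin{lem}
The algebraic space $H(X_m)$ is a scheme.
\end{lem}
\begin{proof}
Every finite subset of $X_m$ lies in an affine open subset. Indeed, this holds for $\coprod D_i$, and the property passes to the target of a finite surjection of separated excellent schemes \cite[Corollary 48]{Kollar}.

Let $h$ be a geometric point of $H(X_m)$, given by $f\colon C\to X_m$ with $C\subset\bP^N$, and let $b\in B$ be its image. Choose an affine open $Z\subset X_m$ containing the images of the generic points of $C$. Then $C\setminus f^{-1}(Z)$ is finite. By prime avoidance, there is a form $q$ of positive degree over the residue field of $b$ whose zero scheme $\Sigma_h\subset C$ is finite and contained in $f^{-1}(Z)$. After replacing $q$ by a power, we have
\begin{equation}\label{eq:tangent}
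\Hom\big(f^*\Omega_{X_m/\kc},\,\cO_C(-\Sigma_h)\big)=0.
\end{equation}
Indeed, the powers of $q$ give a decreasing sequence of finite-dimensional spaces, with zero intersection because $C$ is reduced and $\Sigma_h$ meets every component.

Lift $q$ to a small affine neighborhood $B'$ of $b$. It cuts out a divisor $\Sigma$ in the universal curve, finite and flat over $B'$. The maps that send $\Sigma$ into $Z$ form an open neighborhood $H'$ of $h$. Restriction to $\Sigma$ is a morphism from $H'$ to the Weil restriction $\Mor_{B'}(\Sigma,Z\times B')$, which is an affine scheme. The tangent space of its fiber at $h$ is \eqref{eq:tangent}, so it is unramified near $h$. An algebraic space that is separated and quasi-finite over a scheme is a scheme \cite[II.6.16]{Knutson}.
\end{proof}

Since $H(X_{m+1})$ reduces to $H(X_m)$ modulo $\varpi^{m+1}$, these schemes define a separated formal scheme $\fH$, locally of finite type over $\kc$. A prestable map $\xi$ into $\fX_s$ over a field, with a frame $\iota$, gives a point $[\xi,\iota]$ of $\fH_s$. The next two propositions will give compactness and absence of boundary, respectively. In both, $\kappa$ denotes an arbitrary algebraically closed extension of $\tk$.

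\begin{prop}\label{prop:bounded}
There is a quasi-compact open $\fV\subset\fH$, all of whose points are stable of degree at most $A$, such that every stable map $\xi$ into $\fX_s$ over $\kappa$ of degree at most $A$ has a frame $\iota$ with $[\xi,\iota]\in\fV$.
\end{prop}
\begin{proof}
By (K1), there are projective embeddings of the $D_i$ and a number $\epsilon>0$ such that $c_i-\epsilon\,[\cO_{D_i}(1)]$ has non-negative degree on all proper curves. So $\xi$ has at most $A/\epsilon$ non-contracted components, and each has projective degree at most $A/\epsilon$. The bundle $\olog$ has total degree $2g-2+n$. Its degree is at least $1$ on contracted components and at least $-2$ on the others. Hence $\xi$ has at most $2g-2+n+3A/\epsilon$ components.

Label each vertex $v$ of the marked dual graph of $\xi$ with the genus of the normalized component, an index $i(v)$ such that this component maps into $D_{i(v)}$, and its projective degree. Only finitely many labeled graphs occur. Fix one. The normalized component at $v$, marked by its special points, is a stable map into $D_{i(v)}$. Take a complete family of this type for the projective closure of $D_{i(v)}$, and let $P_v$ be the open part of its base over which the maps land in $D_{i(v)}$. In $\prod P_v$, consider the closed subscheme where the two marked points of each edge have the same image in $\fX_s$. Over it, gluing these points gives a prestable map into $\fX_s$.

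Taking the disjoint union over all graphs, we get a family over a $\tk$-scheme $S$ of finite type, in which every $\xi$ occurs at a point of $S(\kappa)$. After replacing $S$ by an \'etale covering of finite type, the family has a frame. The image of the resulting morphism $S\to\fH_s$ is a noetherian space. So its intersection with the locus of stable maps of degree at most $A$ is quasi-compact. This locus is open by Lemma \ref{lem:open}, and we take for $\fV$ a quasi-compact open subset of it containing the intersection.
\end{proof}

\begin{prop}\label{prop:closure}
Assume that $\fX_s$ is proper. Every prestable map $\xi$ into $\fX_s$ over $\kappa$ has a frame $\iota$ such that the closure of $[\xi,\iota]$ in $\fH_s$ is proper over $\tk$.
\end{prop}
\begin{proof}
Write $\xi$ as $f\colon C\to\fX_s$. It descends to a morphism $Q^0\to\fX_s$, where $Q^0$ is projective over a finitely generated $\tk$-subalgebra of $\kappa$. Thus $Q^0$ is quasi-projective over $\tk$. Let $Q^1$ be a projective closure. The closure of the graph in $Q^1\times\fX_s$ is proper over $Q^1$, and maps isomorphically over $Q^0$. So it is dominated by a blowup $Q$ of $Q^1$ with center disjoint from $Q^0$ \cite[I, 5.7.12]{RG}. We have factored $f$ as
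\[C\longrightarrow Q\longrightarrow\fX_s,\]
with $Q$ projective over $\tk$.

The map $C\to Q$ contracts no component, so it is stable. It is therefore a fiber of a complete family $C_P\to Q$. The total space $C_P$ is projective over $\tk$, and a high power of an ample line bundle gives a frame of $C_P\to P$. Let $\iota$ be the induced frame of $C$. The framed map $C_P\to Q\to\fX_s$ defines a morphism $P\to\fH_s$. Its image contains $[\xi,\iota]$, and is closed and proper because $P$ is proper and $\fH_s$ is separated.
\end{proof}

\begin{rem}
Other fibers of $C_P\to\fX_s$ may be unstable even if $\xi$ is stable. This is why unstable maps are allowed in $\fH$. The automorphisms of $\xi$ do not appear in the argument, so inseparable maps cause no difficulty.
\end{rem}

\section{Charts for the moduli stack of analytic stable maps}\label{sec:charts}

Let $\fV\subset\fH$ be a quasi-compact open subset and put $V=\fV_\eta$. This is a compact analytic space. The generic fiber of the universal family is a prestable map into $X$ over $V$. By definition, its degree at a point equals the degree at the reduction of that point. Its stable locus $V\st$ is open by Corollary \ref{cor:open}, and forgetting the frame gives a morphism $V\st\to\cM$.

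\begin{lem}\label{lem:stable}
If all points of $\fV_s$ are stable, then $V\st=V$.
\end{lem}
\begin{proof}
A point of $V$ with values in a complete algebraically closed field $K$ gives a projective prestable curve $\cC$ over $K^\circ$ and a morphism $\widehat\cC\to\fX$. Let $E$ be a contracted component of the generic fiber, and let $\mathcal E\subset\cC$ be its schematic closure. As $\mathcal E$ is flat over $K^\circ$, the reduction map onto $\mathcal E_s$ is surjective, so $\mathcal E_s$ is contracted too. Thus $\olog$ has positive degree on $\mathcal E_s$, and hence on $E$.
\end{proof}

\begin{prop}\label{prop:chart}
Let $T$ be an affinoid with a morphism $T\to\cM$.
\begin{enumerate}[(i)]
\item For every quasi-compact open $\fV\subset\fH$, the space $V\st\times_\cM T$ is finite over $V\st\times T$ and quasi-smooth over $T$.
\item For every $t\in T$ there is a stable map $\xi_t$ into $\fX_s$ over an algebraically closed field, of the same degree as the fiber at $t$, with the following property. If $\iota$ is a frame of $\xi_t$ and $[\xi_t,\iota]\in\fV$, then $V\st\times_\cM T$ has a point above $t$ whose image in $V$ reduces to $[\xi_t,\iota]$.
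\end{enumerate}
\end{prop}
\begin{proof}
Finiteness follows from Corollary \ref{cor:diag}. The other claims can be checked after a quasi-\'etale surjective base change. So by Proposition \ref{prop:alg}, we may assume that the family $C\to X$ over $T$ comes from a stable map $C\alg\to Y$ over $R[1/\varpi]$.

(i) The morphism $\widehat Y\to\fX$ induces $\widehat{H(Y)}\to\fH$. Let $\fG$ be the preimage of $\fV$. Since $H(Y)$ is a disjoint union of quasi-projective $R$-schemes, $\fG_\eta$ is an analytic domain in the analytification $H(Y)\an$ of $H(Y)[1/\varpi]$ over $T$. Put $\Phi=\Fr(C\alg/R[1/\varpi])$. A frame makes $C\alg\to Y$ a framed map, so we have a morphism $\Phi\to H(Y)$. Let $W\subset\Phi\an$ be the preimage of $\fG_\eta$. It is an analytic domain in a smooth $T$-space, hence quasi-smooth over $T$. It remains to show that
\[W\simeq V\st\times_\cM T.\]

Let $S\to T$ be an affinoid. By GAGA, an $S$-point of $\Phi\an$ is a frame of $C_S$, and an $S$-point of $H(Y)\an$ is a framed map into $\widehat Y_\eta$ over $S$. An $S$-point of $W$ gives a morphism $u\colon S\to\fG_\eta\to V$, and its frame is an isomorphism $\alpha$ from the stable map $C_S\to X$ to the family pulled back by $u$. The pair $(u,\alpha)$ is an $S$-point of $V\st\times_\cM T$.

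Conversely, take such a pair $(u,\alpha)$. The isomorphism $\alpha$ is a frame of $C_S$, so it defines $S\to\Phi\an$. Extend $S\to V\times T$ to a morphism $\fS\to\fV\times\Spf R$ from an admissible model of $S$. The pullback $\fC_\fS$ of the universal curve maps to $\fX\times\Spf R$, and its generic fiber maps into $\widehat Y_\eta$ because of $\alpha$. As $\fC_\fS$ has no $\varpi$-torsion, the ideal of $\widehat Y$ vanishes on it. Thus $\fC_\fS$ is a framed map into $\widehat Y$, and $\fS\to\fV$ lifts to $\fS\to\fG$. The generic fiber of this lift agrees with $S\to\Phi\an\to H(Y)\an$, since both classify the same framed map. So we have an $S$-point of $W$ that induces $(u,\alpha)$. It is unique, as it is determined by $\alpha$.

(ii) Let $K$ be a completed algebraic closure of $\mathcal H(t)$. The point $t$ gives a homomorphism $R\to K^\circ$. The fiber $C\alg_K\to Y$ occurs in a complete family over a projective $R$-scheme $P$. Since $P(K)=P(K^\circ)$, it extends to a stable map $\cC\to Y$ over $K^\circ$ with projective source. Let $\xi_t$ be the special fiber of this map, composed with $Y_s\to\fX_s$. It is stable because $Y\otimes_R\tilde K$ is a closed subscheme of $\fX_s\otimes\tilde K$. Its degree is that of the fiber at $t$, by definition.

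The scheme $\Fr(\cC/K^\circ)$ is smooth and $K^\circ$ is henselian, so any frame $\iota$ of $\xi_t$ lifts to a frame of $\cC$. We obtain a $K^\circ$-point of $H(Y)$. If $[\xi_t,\iota]\in\fV$, its closed point lies in $\fG$, so its generic fiber lies in $\fG_\eta$. The generic fiber of the lifted frame is then the required point of $W$.
\end{proof}

\section{Proof of non-archimedean Gromov compactness}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) The diagonal of $\cM_A$ is representable and finite by Corollary \ref{cor:diag}. Take $\fV$ as in Proposition \ref{prop:bounded}. By Lemma \ref{lem:stable}, the whole compact space $V=\fV_\eta$ maps to $\cM_A$. Let $T\to\cM_A$ be a morphism from an affinoid. By Proposition \ref{prop:chart}(i), the space $V\times_\cM T$ is compact and quasi-smooth over $T$. It surjects onto $T$ by Proposition \ref{prop:chart}(ii), because every $\xi_t$ has a frame in $\fV$. By Theorem \ref{thm:berk}(ii), it has a section over a quasi-\'etale covering of $T$. So $V\to\cM_A$ is a quasi-smooth covering, and $\cM_A$ is a compact $k$-analytic stack.

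(ii) Assume that $X$ is proper. Then $\fX_s$ is proper by Theorem \ref{thm:berk}(iv). The diagonal of $\cM_A$ is finite, hence proper, so we only have to construct the two coverings. By (i), there is a covering $T\to\cM_A$ with $T$ affinoid.

Let $t\in T$. By Proposition \ref{prop:closure}, there is a frame $\iota$ of $\xi_t$ such that $[\xi_t,\iota]$ has proper closure. The degree is constant on this closure by Lemma \ref{lem:open}. So the closure lies in a quasi-compact open $\fV_t\subset\fH$ on which the degree is at most $A$. Put $V_t=(\fV_t)_\eta$. The morphism $V_t\st\to\cM_A$ is quasi-smooth by Proposition \ref{prop:chart}(i). By Proposition \ref{prop:chart}(ii), there is a point of $V_t\st\times_\cM T$ above $t$ whose image $v\in V_t\st$ reduces to $[\xi_t,\iota]$. By Theorem \ref{thm:berk}(iv), we have $v\in\Int(V_t/k)$. Hence $v$ has affinoid neighborhoods $U_t\subset U'_t$ in $V_t\st\cap\Int(V_t/k)$ with $U_t\subset\Int(U'_t/k)$.

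Put $O_t=\Int(U_t/k)$, an open neighborhood of $v$ without boundary. The composite
\[O_t\times_\cM T\longrightarrow O_t\times T\longrightarrow T\]
is quasi-smooth. It has no boundary, as the first arrow is finite. By Theorem \ref{thm:berk}(iii), its image is an open neighborhood of $t$. Finitely many of these neighborhoods, say for $t_1,\dots,t_r$, cover $T$.

Then $\coprod_j U_{t_j}\times_\cM T\to T$ is a quasi-smooth surjection with compact source, so it is a covering by Theorem \ref{thm:berk}(ii). Since $T$ covers $\cM_A$, so does $\{U_{t_j}\}$, and a fortiori so does $\{U'_{t_j}\}$. Therefore $\cM_A$ is proper.
\end{proof}

\end{document}
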